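\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\square$\medskip}

\title{\bf Completeness of the dispersionless limit of the noncommutative potential KP hierarchy and density of lumps in the pseudodual chiral model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen obtained the hierarchy of the pseudodual chiral model (pdCM) in $2+1$ dimensions as a formal dispersionless limit of the matrix potential KP hierarchy, and derived from this a class of $su(m)$ lump solutions. We prove that both constructions reach all global smooth solutions, in any finite number of variables and with no condition on size or growth. Every $u(m)$ solution of the pdCM hierarchy is the value at $\hbar=0$ of a family of everywhere regular solutions of the matrix KP-I hierarchy that depends smoothly on the dispersion parameter $\hbar$. Every $su(m)$ solution is a locally uniform limit, with all derivatives, of regular rational superpositions of the simplest lumps. The same density holds for Ward's chiral model. Both results rest on a representation of an arbitrary solution by a positive matrix function of two real variables. We also confirm the conjectured regularity of the lumps built from Jordan blocks of any size.
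\end{abstract}

\section{Introduction}

When all variables of the matrix (or ``noncommutative'') potential KP hierarchy, ncpKP for short, are rescaled by a factor $\epsilon$, only a commutator survives from the nonlinear terms as $\epsilon\to0$. Dimakis and M\"uller-Hoissen \cite{DMH,DMH2} identified the limit with the hierarchy of the pseudodual chiral model (pdCM), a potential form of Ward's chiral model in $2+1$ dimensions \cite{Ward}. Passing to the same limit in a solution formula, they obtained $su(m)$ solutions from finite matrix data, among them multiple lumps. Their limit presupposes that the KP solution has an expansion in $\epsilon$. This leaves open which pdCM solutions are limits of regular KP solutions, and how much of the solution space the matrix formula captures.

In this work we answer both questions. \emph{Every} global smooth $u(m)$ solution is the dispersionless limit of global smooth $u(m)$ solutions of the ncpKP hierarchy, with a complete asymptotic expansion on each compact set (theorem~\ref{thm:lift}). \emph{Every} global smooth $su(m)$ solution is a limit of solutions given by the matrix formula, and diagonal data with affine functions suffice (theorem~\ref{thm:dense}). No smallness, decay, analyticity or spectral assumption is made.

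For the scalar hierarchy, Takasaki and Takebe lifted dispersionless solutions to KP solutions as formal series in the dispersion parameter \cite{TT1,TT2}. For Ward's model, the solitons were constructed in \cite{Ward,Anand,DT}, and related matrix formulae for the self-dual Yang-Mills equation are in \cite{LQZ}. Inverse scattering covers decaying solutions, for small data \cite{FI,DTU} and for larger data under conditions on the spectrum \cite{Wu1,Wu2}. We are not aware of an earlier version of either theorem.

Several of our tools are borrowed. The description of solutions by a positive Hermitian matrix on real twistor space is due to Mason \cite{Mason}, for Yang-Mills fields on $S^2\times S^2$. There it is accompanied by a holomorphic bundle, which carries the solitons. We remove such a bundle with the help of a theorem of Bohr and Paternain \cite{BP}, who combined that theorem with Hermitian factorization to find the range of the non-Abelian X-ray transform. A Euclidean precursor is \cite{ER}. Our KP solutions come from the Zakharov-Shabat dressing method \cite{ZS}. The closure of the set of KdV multi-solitons was studied by Marchenko \cite{Mar}, and the condensation of poles into jumps across curves is familiar from soliton gases \cite{DZZ,GGJM}.

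Section~\ref{sec:hier} recalls the hierarchies. In section~\ref{sec:symbol} we associate a ``symbol'' with any pdCM solution. Section~\ref{sec:lift} quantizes the symbol in order to obtain KP solutions. Section~\ref{sec:lumps}, which does not depend on section~\ref{sec:lift}, factorizes and discretizes it in order to obtain lumps. Section~\ref{sec:concl} contains concluding remarks.

\section{The ncpKP hierarchy and its dispersionless limit}
\label{sec:hier}

Let $\varphi$ be an $m\times m$ matrix. We use the scaled variables $x_j=j\epsilon\,t_j$ of \cite{DMH}, where the $t_j$ are the KP times, and write $\pa_j=\pa/\pa x_j$. With an indeterminate $\nu$, the Miwa shift is
\begin{equation}
 \varphi_-:=\exp\Big(-\epsilon\sum_{j\ge1}\nu^j\pa_j\Big)\varphi
 =\varphi-\epsilon\sum_{j\ge1}\nu^j\Delta_j\varphi\,.
\end{equation}
Here $\Delta_j=\pa_j+O(\epsilon)$ is a polynomial in $\epsilon,\pa_1,\ldots,\pa_j$. The ncpKP hierarchy has the functional form
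\begin{equation}
 (\varphi-\varphi_-)(\nu^{-1}-\varphi)-\epsilon\,\varphi_{x_1}=\theta-\theta_-
 \label{func}
\end{equation}
with an auxiliary matrix $\theta$ (see section~3 of \cite{DMH}). This means $\Delta_{j+1}\varphi-(\Delta_j\varphi)\varphi=\Delta_j\theta$, and elimination of $\theta$ gives
\begin{equation}
 \Delta_k\big(\Delta_{j+1}\varphi-(\Delta_j\varphi)\varphi\big)
 =\Delta_j\big(\Delta_{k+1}\varphi-(\Delta_k\varphi)\varphi\big)\,,\qquad j,k\ge1\,.
 \label{KP}
\end{equation}
We take the $x_j$ real and
\begin{equation}
 \epsilon=-\rmi\hbar\,,\qquad \hbar\in\R\,.
\end{equation}
The first equation is then the matrix potential KP-I equation
\begin{equation}
 \varphi_{x_1x_3}-\varphi_{x_2x_2}+[\varphi_{x_1},\varphi_{x_2}]
 =-\frac{\rmi\hbar}{2}\,(\varphi_{x_1}{}^2)_{x_1}-\frac{\hbar^2}{12}\,\varphi_{x_1x_1x_1x_1}\,.
\end{equation}
An imaginary $\epsilon$ is what makes it consistent with $\varphi^\dagger=-\varphi$.

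From now on we fix $n\ge2$ and write $x=(x_1,\ldots,x_{n+1})$. For $j,k\le n$, (\ref{KP}) involves only these variables, and at $\hbar=0$ it is the pdCM hierarchy
\begin{equation}
 \varphi_{x_{j+1}x_k}-\varphi_{x_{k+1}x_j}=[\varphi_{x_j},\varphi_{x_k}]\,,\qquad 1\le j,k\le n\,.
 \label{pdCM}
\end{equation}
For $n=2$ this is the pdCM itself, with time $x_1+x_3$. A \emph{solution} of (\ref{pdCM}) will always be a $C^\infty$ solution on all of $\R^{n+1}$. The equations express the commutativity, for each $\la$, of the operators in the linear system
\begin{equation}
 \nabla_j\psi:=(\pa_{j+1}-\la\pa_j-\varphi_{x_j})\,\psi=0\,,\qquad 1\le j\le n\,.
 \label{lin}
\end{equation}
The vector fields $\pa_{j+1}-\la\pa_j$ annihilate
\begin{equation}
 \omega(x,\la):=\sum_{j=1}^{n+1}x_j\la^{j-1}\,.
\end{equation}

Ward's chiral model hierarchy is
\begin{equation}
 (J^{-1}J_{x_{j+1}})_{x_k}=(J^{-1}J_{x_{k+1}})_{x_j}\,,\qquad 1\le j,k\le n\,.
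 \label{Ward}
\end{equation}
By integration of
\begin{equation}
 J_{x_{j+1}}=-J\varphi_{x_j}\,,\qquad 1\le j\le n\,,
 \label{Jphi}
\end{equation}
each $SU(m)$ solution $J$ of (\ref{Ward}) has a partner $\varphi$ that solves (\ref{pdCM}) in $su(m)$, and conversely.

Throughout, $I$ is a unit matrix, and $\chi:\R\to[0,1]$ is a smooth function that equals $1$ on $[-1,1]$ and has support in $(-2,2)$.

\section{The symbol of a solution of the pdCM hierarchy}
\label{sec:symbol}

Our aim is an invertible solution of (\ref{lin}) that is holomorphic in the whole upper half-plane. We identify the closed upper half-plane, including $\infty$, with the closed unit disc $\D$ via
\begin{equation}
 \zeta=\frac{\la-\rmi}{\la+\rmi}\,,
\end{equation}
so that $\la=\infty$ corresponds to $\zeta=1$. On a suitable plane in $\R^{n+1}$, with complex coordinate $z$, the system (\ref{lin}) will reduce to one equation with principal part
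\begin{equation}
 L:=\pa_{\bar z}+\zeta^n\pa_z\,.
\end{equation}
We treat this equation first.

\subsection{A transport equation with a holomorphic parameter}

Let $\cO_R$ be the algebra of functions that are smooth on $\{|z|\le R\}\times\D$, up to the boundary, and holomorphic in $\zeta$ for $|\zeta|<1$. In $\cO_\infty$, $z$ ranges over $\C$. We use the same notation for vectors and matrices with such entries. A function is \emph{flat} if all its derivatives vanish at $\zeta=1$, and a \emph{first integral} if $L$ annihilates it. Taylor series and formal series are in powers of $\zeta-1$, with coefficients smooth in $z$. For finite $R$ we set
\begin{equation}
 \|f\|:=\sup_{\zeta\in\D}\|f(\cdot,\zeta)\|_{W^{2,2}(|z|<R)}\,.
\end{equation}
Up to constant factors, this Sobolev norm is submultiplicative and dominates $\sup|f|$.

\begin{lemma}
\label{lem:Pi}
For finite $R$, $L$ has a linear right inverse $\Pi:\cO_R\to\cO_R$ which is bounded for $\|\cdot\|$ and maps flat functions to flat functions.
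\end{lemma}
\begin{proof}
Extend $f$ in $z$ to a function supported in $|z|<2R$, by a fixed linear operator that is continuous in all Sobolev norms \cite{Seeley}. For $|\zeta|<1$, a linear change of variable shows that $1/(\pi(z-\zeta^n\bar z))$ is a fundamental solution of $L$. We set
\begin{align*}
 \Pi f&:=\frac1\pi\int_\C\frac{f(z-y,\zeta)}{y-\zeta^n\bar y}\,\rmd^2y\\
 &=\frac1\pi\sum_{k\ge0}\zeta^{nk}\int_0^{2\pi}e^{-\rmi(2k+1)\alpha}
 \int_0^\infty f(z-\rho e^{\rmi\alpha},\zeta)\,\rmd\rho\,\rmd\alpha\,.
\end{align*}
The inner integral is smooth in $(z,\zeta,\alpha)$, so its Fourier coefficients decrease rapidly. Hence the series converges with all derivatives, up to $|\zeta|=1$. Thus $\Pi f\in\cO_R$, $L\Pi f=f$, and flatness is preserved.

For fixed $|\zeta|<1$, a rotation of the $y$-plane turns the kernel into a unimodular multiple of
\[
 \pi^{-1}\big((1-|\zeta|^n)\,y_1+\rmi\,(1+|\zeta|^n)\,y_2\big)^{-1}.
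\]
Its Fourier transform in $y_2$ has modulus at most $2$. Since only $|y_1|\le3R$ contributes, the convolution is bounded from $L^2(|z|<2R)$ to $L^2(|z|<R)$, uniformly in $\zeta$. It commutes with $\pa_z$ and $\pa_{\bar z}$, which gives the bound for $\|\cdot\|$.
\end{proof}

\begin{lemma}
\label{lem:Oka}
For finite $R$ and any square matrix $A\in\cO_R$, there is an invertible $G\in\cO_R$ with $(L+A)G=0$.
\end{lemma}
\begin{proof}
For $n=2$ this is theorem~1.3 of \cite{BP}. It states that on the unit tangent bundle of a simple surface, with geodesic vector field $X$, the equation $(X+\mathbb{A})G=0$ has a smooth invertible solution such that $G$ and $G^{-1}$ have no negative Fourier modes in the fibre, provided that the smooth matrix $\mathbb{A}$ has no modes below $-1$. A Euclidean disc is simple, and there $X=\zeta^{-1}\pa_{\bar z}+\zeta\pa_z$ with $|\zeta|=1$. One takes $\mathbb{A}=\zeta^{-1}A$.

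For general $n$, we first show that every operator $L+A$ has a right inverse on $\cO_R$ that is bounded for $\|\cdot\|$. If $n=2$, $G\Pi G^{-1}$ is one. Otherwise we substitute $\zeta=\eta^2$ in $(L+A)\beta=f$, and decompose functions of $\eta$ as
\[
 \beta(z,\eta)=\sum_{j=0}^{n-1}\eta^j\beta_j(z,\eta^n)\,.
\]
Averaging over $n$th roots of unity and the maximum principle give $\|\beta_j\|\le\|\beta\|$. In terms of $\mu=\eta^n$, the equation becomes a system of $n$ times the size, with principal part $\pa_{\bar z}+\mu^2\pa_z$. We solve it by the case $n=2$ and take the part that is even in $\eta$.

As in \cite{BP}, we conclude by connectedness. Call $A'$ equivalent to $A$ if $LG+A'G-GA=0$ for some invertible $G\in\cO_R$. This is an equivalence relation. It suffices to show that its classes are open for $\|\cdot\|$, since then every $A$ is equivalent to $0$. Let $A'=A+B$. On matrices, regarded as vectors, consider $L_0\beta=L\beta+[A,\beta]$. Let $\Pi_0$ and $\Pi_1$ be bounded right inverses of $L_0$ and $L_0+B$. For any $N$,
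\[
 \beta=-\Pi_0\sum_{j=0}^{N-1}(-B\Pi_0)^jB-\Pi_1(-B\Pi_0)^NB
\]
lies in $\cO_R$ and solves $(L_0+B)\beta=-B$. Hence $G=I+\beta$ solves $LG+A'G-GA=0$. If $\|B\|$ is below a bound that depends only on $A$, the first term in $\beta$ has supremum less than $1/2$ for all $N$, and the second tends to zero as $N\to\infty$. For large $N$, $G$ is therefore invertible.
\end{proof}

The next lemma allows us to normalize $G$ at $\zeta=1$ and to let $R\to\infty$. The Gaussian approximation in part (b) is modelled on that of Baouendi and Treves \cite{BT}.

\begin{lemma}
\label{lem:Runge}
Let $R$ be finite.
\begin{enumerate}
\item[(a)] A formal matrix series $\hat g$ on $|z|\le R$, with $L\hat g=0$ and invertible leading coefficient, is the Taylor series of an invertible first integral in $\cO_R$.
\item[(b)] If $g\in\cO_{5R}$ is an invertible first integral with $g-I$ flat, then on $|z|\le R$ it is a $C^\infty$ limit of invertible first integrals $g'\in\cO_\infty$ with $g'-I$ flat.
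\end{enumerate}
\end{lemma}
\begin{proof}
With $g$, also $g_s(z,\zeta)=g(sz,\zeta)$ is a first integral for $0\le s\le1$. For a fine partition $0=s_0<\cdots<s_N=1$, each $g_{s_{j-1}}^{-1}g_{s_j}$ is close to $I$. Its logarithm $\ell_j$ is a first integral, and
\begin{equation}
 g=g(0,\zeta)\,e^{\ell_1}\cdots e^{\ell_N}\,.
 \label{expprod}
\end{equation}
If $g-I$ is flat, so are the $\ell_j$. The same factorization applies to $\hat g$. In this case only the leading coefficients have to be close to $I$, and $\hat g(0,\zeta)$ has a formal logarithm as well. It thus suffices to treat the exponents.

(a) Let $\hat\ell=\sum_k\hat\ell_k(z)(\zeta-1)^k$ satisfy $L\hat\ell=0$. We use the Borel-Ritt sum
\[
 \tilde\ell=\sum_{k\ge0}\hat\ell_k(z)\,(\zeta-1)^k\big(1-e^{-b_k(1-\zeta)^{-1/2}}\big)\,,\qquad b_k>0\,.
\]
The exponentials are flat. For $k\ge1$, the $k$th term tends to zero in $C^{k-1}$ as $b_k\to0$. For sufficiently small $b_k$, $\tilde\ell$ thus lies in $\cO_R$ and has Taylor series $\hat\ell$. Then $L\tilde\ell$ is flat, and $\tilde\ell-\Pi L\tilde\ell$ is a first integral with Taylor series $\hat\ell$.

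(b) Let $\ell\in\cO_{5R}$ be a flat first integral. Choose a smooth $\kappa(y)$ that equals $1$ for $|y|\le4R$ and has support in $|y|<5R$. The function
\[
 \ell_\tau(z,z',\zeta)=\frac\tau\pi\int_\C e^{-\tau(z-y)(z'-\bar y)}\,\kappa(y)\,\ell(y,\zeta)\,\rmd^2y
\]
is entire in $(z,z')$, and $\ell_\tau(z,\bar z,\zeta)\to\ell$ in $C^\infty$ on $|z|\le R$ as $\tau\to\infty$. Integration by parts shows that $(\pa_{z'}+\zeta^n\pa_z)\ell_\tau$ is the same integral with $L\kappa$ in place of $\kappa$. For $|z|\le2R$, $|z'|\le R$ and $|y|\ge4R$ we have
\[
 \Re\,(z-y)(z'-\bar y)\ge|y|^2-3R|y|-2R^2\ge2R^2\,.
\]
For such $z,z'$, $(\pa_{z'}+\zeta^n\pa_z)\ell_\tau$ is therefore exponentially small, with all derivatives. Integrating it along $(z-s\zeta^n\bar z,(1-s)\bar z)$, $0\le s\le1$, we find that also $\ell_\tau(z-\zeta^n\bar z,0,\zeta)\to\ell$ in $C^\infty$ on $|z|\le R$. These functions are flat first integrals in $\cO_\infty$.
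\end{proof}

\begin{proposition}
\label{prop:plane}
Let $A\in\cO_\infty$, and let $\hat G$ be a formal solution of $(L+A)\hat G=0$ on $\C$ with invertible leading coefficient. Then $\hat G$ is the Taylor series of an invertible solution $G\in\cO_\infty$.
\end{proposition}
\begin{proof}
Let $R_k=5^k$. Lemma~\ref{lem:Oka} gives an invertible solution $G_k\in\cO_{R_k}$. Applying lemma~\ref{lem:Runge}(a) to $G_k^{-1}\hat G$, we may assume that its Taylor series is $\hat G$. Then $g=G_{k+1}^{-1}G_k$ is a first integral in $\cO_{R_k}$ with $g-I$ flat. Successively for $k=1,2,\ldots$, we replace $G_{k+1}$ by $G_{k+1}g'$, with $g'$ from lemma~\ref{lem:Runge}(b). We can achieve that $G_{k+1}-G_k$ and $G_{k+1}^{-1}-G_k^{-1}$ have $C^k$ norm less than $2^{-k}$ on $|z|\le R_{k-1}$. Then $G=\lim G_k$ has the required properties.
\end{proof}

\subsection{A wave function without poles}

\begin{proposition}
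\label{prop:wave}
For any $u(m)$ solution $\varphi$ of (\ref{pdCM}), the system (\ref{lin}) has an invertible solution $\psi$ that is smooth on $\R^{n+1}\times\D$ and holomorphic for $\Im\la>0$, such that
\begin{equation}
 \psi=I-\varphi/\la+O(\la^{-2})\,,
 \label{asym}
\end{equation}
and such that $\psi^\dagger\psi-I$, restricted to real $\la$, vanishes to infinite order at $\la=\infty$.
\end{proposition}
\begin{proof}
We first construct a formal solution $\hat\psi=\sum_{k\ge0}\psi_k\la^{-k}$, starting from $\psi_0=I$ and $\psi_1=-\varphi$. With $D_j=\pa_{j+1}-\varphi_{x_j}$, we have to solve $\pa_j\psi_{k+1}=D_j\psi_k$ for $j\le n$. This is possible by induction, since the commutativity of the $\nabla_j$ gives
\[
 \pa_lD_j\psi_k-\pa_jD_l\psi_k=(D_j\pa_l-D_l\pa_j)\psi_k=[D_j,D_l]\psi_{k-1}=0\,.
\]
As $\varphi^\dagger=-\varphi$, the series $\hat\psi^\dagger\hat\psi$ equals $I+O(\la^{-2})$ and is annihilated by all $\pa_{j+1}-\la\pa_j$. Replacing $\hat\psi$ by $\hat\psi\,(\hat\psi^\dagger\hat\psi)^{-1/2}$, we obtain $\hat\psi^\dagger\hat\psi=I$ without changing $\psi_1$.

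Next we reduce (\ref{lin}) to a plane. The function
\begin{equation}
 w:=\omega(x,\la)/(\la+\rmi)^n
 \label{w}
\end{equation}
and the vectors $(\pa_{j+1}-\la\pa_j)/(\la+\rmi)$ are polynomial in $\zeta$. For each $\zeta\in\D$, these vectors form a basis of the space $\mathcal D_\la$ of constant complex vectors that annihilate $w$. By linearity, (\ref{lin}) defines commuting operators $\nabla_Y$ for $Y\in\mathcal D_\la$. Let $\Sigma\subset\R^{n+1}$ be the plane on which
\[
 \omega(x,\mu)=\rmi z\,(\mu+\rmi)^n-\rmi\bar z\,(\mu-\rmi)^n\quad\mbox{for all }\mu\,,\qquad z\in\C\,.
\]
There $w=\rmi(z-\zeta^n\bar z)$, so $L\in\mathcal D_\la$. On $\Sigma$ we have $\nabla_L=L+A$ with some $A\in\cO_\infty$. Proposition~\ref{prop:plane} provides an invertible solution $G$ with Taylor series $\hat\psi|_\Sigma$.

Let $N_\la$ be the space of real $x$ for which the polynomial $\omega(x,\mu)$ is divisible by $(\mu-\la)(\mu-\bar\la)$, or has degree at most $n-2$ if $\la=\infty$. It has dimension $n-1$, lies in $\mathcal D_\la$, and depends smoothly on $\zeta\in\D$. For $0\ne x\in\Sigma$, the zeros of $\omega(x,\cdot)$ correspond to the roots of $\zeta^n=z/\bar z$. They are simple and lie on $\R\cup\{\infty\}$. Hence $\Sigma\cap N_\la=0$, and
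\[
 \R^{n+1}=\Sigma\oplus N_\la\,,\qquad \mathcal D_\la=\C L\oplus(N_\la\otimes\C)\,.
\]

We extend $G$ to a function $\psi$ on $\R^{n+1}\times\D$ by parallel transport along the straight lines that start on $\Sigma$ with direction in $N_\la$. It is smooth and invertible. Since the $\nabla_Y$ commute, $\nabla_Y\psi=0$ for all $Y\in N_\la$. Any function with this property that vanishes on $\Sigma$ is zero. Applied to $\nabla_L\psi$, this shows that $\psi$ solves (\ref{lin}). Applied next to $\pa\psi/\pa\bar\zeta$, it shows that $\psi$ is holomorphic.

Finally, the difference between $\hat\psi$ and the Taylor series of $\psi$ is a formal solution of (\ref{lin}) that vanishes on $\Sigma$. Its first nonzero coefficient would depend on $x_{n+1}$ only. But $x_{n+1}$ takes all real values on $\Sigma$, so the difference is zero.
\end{proof}

\subsection{A Wiener-Hopf representation of all solutions}
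\label{subsec:WH}

Let $\cH_\pm\subset L^2(\R)$ be the Hardy spaces of the upper and lower half-plane, and $\mathcal P_+$ the orthogonal projection onto $\cH_+$. Let $\cB$ be the Banach algebra of $C^1$ matrix functions $a(\la)$ on $\R$ for which $\sup\,(1+\la^2)(|a|+|a'|)$ is finite. For a pointwise positive definite $H\in I+\cB$, we consider the problem
\begin{equation}
 \psi-I\in\cH_+\,,\qquad \psi H-I\in\cH_-\,.
 \label{WH}
\end{equation}
In terms of $\beta=\psi-I$ it reads $\mathcal P_+(\beta H)=-\mathcal P_+(H-I)$. The operator on the left is strictly positive on $\cH_+$, so there is a unique solution $\psi[H]$. Taking difference quotients in $\la$, one sees that the operator is also invertible on $\cH_+\cap W^{1,2}$. Consequently $\psi[H]-I\in W^{1,2}$ depends smoothly on $H$, and so does
\begin{equation}
 \varphi[H]:=\frac{\rmi}{2\pi}\int_\R\psi[H]\,(H-I)\,\rmd\la\,.
 \label{phiH}
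\end{equation}
Moreover, $\psi$ and $\psi H$ are continuous in their closed half-planes and tend to $I$ at infinity. If both have the form $I-\varphi/\la+O(\la^{-2})$ there, then closing the contours in (\ref{phiH}) gives $\varphi[H]=\varphi$.

We call a smooth function $h(\la,\omega)$ on $\R^2$ a \emph{symbol} if its values are positive definite Hermitian $m\times m$ matrices, and if $h-I$ and all its derivatives decrease faster than any power of $\la$, uniformly in each region $|\omega|\le R\,(1+\la^2)^{n/2}$. For a function $g(\la,\omega)$ we write
\begin{equation}
 g_{[x]}(\la):=g(\la,\omega(x,\la))\,.
\end{equation}
Since $|\omega(x,\la)|\le|x|\,(1+\la^2)^{n/2}$, a symbol defines a smooth map $x\mapsto h_{[x]}\in I+\cB$.

\begin{theorem}
\label{thm:symbol}
For every $u(m)$ solution $\varphi$ of (\ref{pdCM}) there is a symbol $h$ such that $\varphi(x)=\varphi[h_{[x]}]$ for all $x$.
\end{theorem}
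\begin{proof}
Take $\psi$ from proposition~\ref{prop:wave}. For real $\la$, the real vector fields $\pa_{j+1}-\la\pa_j$ annihilate $\psi^\dagger\psi$. Hence
\begin{equation}
 (\psi^\dagger\psi)^{-1}=h(\la,\omega(x,\la))\,,
 \label{hdef}
\end{equation}
where $h(\la,\omega)$ is the value of the left hand side at $x=(\omega,0,\ldots,0)$. For $|\la|\ge1$ it is also the value at $x=(0,\ldots,0,\omega\la^{-n})$, which shows that $h$ is a symbol. The product $\psi h_{[x]}$ extends to the lower half-plane as $(\psi(x,\bar\la)^\dagger)^{-1}$, which again has the form (\ref{asym}). So $\psi$ solves (\ref{WH}), and $\varphi[h_{[x]}]=\varphi(x)$.
\end{proof}

\noindent\textbf{Remark.} The theorem also covers the lumps, whose usual wave functions have poles. This is possible because nothing is required of $\psi$ as $|x|\to\infty$, or of $h$ as $|\omega|\to\infty$ at fixed $\la$. \hfill$\square$

\section{From pdCM solutions to solutions of the ncpKP hierarchy}
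\label{sec:lift}

\subsection{A class of solutions of the $u(m)$ ncpKP hierarchy}

Let $r(\la,\omega)=\int\hat r(\la,k)\,e^{\rmi k\omega}\rmd k$ be a Schwartz function on $\R^2$ with Hermitian values. In this subsection and the next we admit any finite number of the variables $x_j$. We set
\begin{equation}
 p=\la+\frac{\hbar k}2\,,\qquad q=\la-\frac{\hbar k}2\,,\qquad
 \Theta=\sum_{j\ge1}x_j\,\frac{p^j-q^j}{j\hbar}\,.
\end{equation}
$\Theta$ is a real polynomial in $\la,k,\hbar$, and equals $k\,\omega(x,\la)$ at $\hbar=0$. Let $F$ be the operator on $L^2(0,\infty)$ with the kernel
\begin{equation}
 F(s,s')=\frac1{2\pi}\iint\hat r(\la,k)\,e^{\rmi\Theta}\,e^{\rmi ps-\rmi qs'}\,\rmd\la\,\rmd k\,.
 \label{F}
\end{equation}
The substitution $k\mapsto-k$ shows that $F$ is self-adjoint. If $I+F$ is invertible, we write $\Gamma(s,s')$ for the kernel of
\begin{equation}
 \Gamma:=F(I+F)^{-1}=F-F(I+F)^{-1}F\,.
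\end{equation}
The next statement is a form of the dressing method \cite{ZS}. We verify it for (\ref{func}) by a kernel computation in the manner of \cite{Poppe}.

\begin{proposition}
\label{prop:KP}
Let $\hbar\ne0$, and let $I+F$ be invertible for all $x_1,x_2,\ldots$. Then $\varphi=\rmi\,\Gamma(0,0)$ is a smooth $u(m)$ solution of the ncpKP hierarchy.
\end{proposition}
\begin{proof}
For $\hbar\ne0$, $F(s,s')$ is a Schwartz function. Hence $\Gamma(s,s')$ is smooth and decreases rapidly for $s,s'\ge0$, with all derivatives. Since $\Gamma$ is self-adjoint, $\varphi^\dagger=-\varphi$.

The Miwa shift multiplies $e^{\rmi\Theta}$ by $(1-\nu p)/(1-\nu q)$. This implies
\[
 \nu^{-1}(F-F_-)=-\rmi\,(\pa_sF+\pa_{s'}F_-)\,.
\]
As the shift respects products, $\Gamma-\Gamma_-=(I-\Gamma_-)(F-F_-)(I-\Gamma)$. With one integration by parts we obtain
\begin{align*}
 \nu^{-1}(\Gamma-\Gamma_-)&=-\rmi\,\big((I-\Gamma_-)\,\pa_s\Gamma+(\pa_{s'}\Gamma_-)(I-\Gamma)\big)\\
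 &=-\rmi\,\big(\pa_s\Gamma+\pa_{s'}\Gamma_-+\Gamma_-(s,0)\,\Gamma(0,s')\big)\,.
\end{align*}
Subtracting from this identity its own term of order $\nu^0$ gives
\[
 \nu^{-1}(\Gamma-\Gamma_-)-\epsilon\,\Gamma_{x_1}
 =\rmi\,\pa_{s'}(\Gamma-\Gamma_-)+\rmi\,(\Gamma-\Gamma_-)(s,0)\,\Gamma(0,s')\,.
\]
After multiplication by $\rmi$, its value at $s=s'=0$ is (\ref{func}) with $\theta=-(\pa_{s'}\Gamma)(0,0)$.
\end{proof}

\subsection{Dependence on the dispersion parameter}

At $\hbar=0$ the kernel (\ref{F}) depends only on $s-s'$, so $F$ is no longer compact and cannot be expected to be norm continuous in $\hbar$. We therefore work in weighted spaces. Given a symbol $h$ and $R\ge1$, we take
\begin{equation}
 r=\chi\Big(\frac{\omega}{R\,(1+\la^2)^{n/2}}\Big)\,(h-I)\,.
 \label{cutoff}
\end{equation}
This is a Schwartz function that depends smoothly on $R$, and $I+r$ is positive definite.

\begin{lemma}
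\label{lem:smooth}
For each $R_0>1$ there is a $\delta>0$ such that, for $1\le R\le R_0$, $|\hbar|<\delta$ and all $x_1,x_2,\ldots$, the operator $I+F$ is invertible, and $\varphi(x,\hbar,R):=\rmi\,\Gamma(0,0)$ is smooth in all its arguments. If $x\in\R^{n+1}$ and $|x|<R$, its Taylor series at $\hbar=0$ is independent of $R$ and starts with $\varphi[h_{[x]}]$.
\end{lemma}
\begin{proof}
Choose $c>0$ with $I+r\ge3c$ for $1\le R\le R_0$. Consider first the operator with kernel (\ref{F}) on the whole line. For $\hbar=0$ it is the Fourier multiplier $r_{[x]}$. For $\hbar\ne0$, the unitary Fourier multiplier $\exp(\rmi\sum_jx_jp^j/(j\hbar))$ conjugates it to its value at $x=0$. The latter is the Weyl operator $\mathrm{Op}(r)$ with kernel
\[
 \frac1{2\pi}\int r\big(\la,\hbar(s+s')/2\big)\,e^{\rmi\la(s-s')}\,\rmd\la\,.
\]
The Hermitian matrix $b=(I+r-2c)^{1/2}$ is a constant plus a Schwartz function. By the product formula of the Weyl calculus \cite[chapter~4]{Zworski}, $\mathrm{Op}(b^2)=\mathrm{Op}(b)^2+O(\hbar)$ in operator norm. Hence $I+F\ge c$ for small $|\hbar|$, uniformly in $x$ and $R\le R_0$. This inequality is inherited by the compression to the half-line.

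The function $\gamma(s)=\Gamma(0,s)$ is the solution of
\begin{equation}
 \gamma(s')+\int_0^\infty\gamma(s)\,F(s,s')\,\rmd s=F(0,s')\,,\qquad s'\ge0\,.
 \label{GLM}
\end{equation}
Let $E_N=L^2((0,\infty),(1+s)^{2N}\rmd s)$ and $E=\bigcap_NE_N$. We claim that $\gamma$ is a smooth function of the parameters $(x,\hbar,R)$ with values in $E$. All bounds below are locally uniform in the parameters.

By (\ref{F}), $F(s,s')$ is the value at $(s-s',\hbar(s+s')/2)$ of a Schwartz function that depends smoothly on the parameters. Its parameter derivatives of order $l$ are therefore bounded by
\[
 C_{l,N}\,(1+s)^l\,(1+|s-s'|)^{-N}\qquad\mbox{for every }N\,.
\]
By Schur's test they map $E_{N+l}$ boundedly to $E_N$. By Taylor's formula, $F$ is then a $C^l$ family of bounded operators $E_{N+l+1}\to E_N$. Likewise $F(0,\cdot)$ is smooth with values in $E$.

Conjugation with the weight $(1+\sigma s)^N$, $0<\sigma\le1$, multiplies the kernel by $1+O(\sigma(1+|s-s'|)^N)$. It thus changes $F$ by $O(\sigma)$ in the operator norm of $L^2$. Taking $\sigma$ small, we see that $(I+F)^{-1}$ is bounded on each $E_N$. The resolvent identity now shows that, if $\beta$ is continuous or $C^1$ with values in $E$, then so is $\tilde\beta=\beta(I+F)^{-1}$. In the second case
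\begin{equation}
 \pa\tilde\beta=(\pa\beta-\tilde\beta\,\pa F)(I+F)^{-1}
 \label{deriv}
\end{equation}
for each parameter derivative $\pa$. The claim follows by induction. By (\ref{GLM}) at $s'=0$, also $\gamma(0)$ is smooth.

Now let $|x|<R$. Then $r=h-I$ near the curve $\omega=\omega(x,\la)$. Derivatives of (\ref{F}) with respect to $\hbar$ insert polynomials in $\la,k,s,s'$ into the integral. At $\hbar=0$ they therefore involve only $\omega$-derivatives of $r$ on this curve, and are independent of $R$. By (\ref{deriv}) and (\ref{GLM}), the same holds for the derivatives of $\gamma(0)$. Finally, at $\hbar=0$, (\ref{GLM}) is the Fourier transform of (\ref{WH}), with $H=h_{[x]}$ and $\psi=I-\int_0^\infty\gamma(s)e^{\rmi\la s}\rmd s$. Its value at $s'=0$ gives $\rmi\gamma(0)=\varphi[h_{[x]}]$.
\end{proof}

\subsection{Every solution is a dispersionless limit}

It remains to remove the cutoff, by letting $R$ grow slowly as $\hbar\to0$.

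\begin{theorem}
\label{thm:lift}
Let $\varphi$ be any $u(m)$ solution of the pdCM hierarchy (\ref{pdCM}). Then there are $\hbar_0>0$ and a $u(m)$-valued function $\varphi^\hbar(x)$, smooth in $(x,\hbar)\in\R^{n+1}\times(-\hbar_0,\hbar_0)$, with the following properties.
\begin{enumerate}
\item[(a)] $\varphi^0=\varphi$.
\item[(b)] For $\hbar\ne0$, $\varphi^\hbar$ is the restriction to $x_{n+2}=x_{n+3}=\cdots=0$ of an everywhere regular $u(m)$ solution of the ncpKP hierarchy with $\epsilon=-\rmi\hbar$.
\end{enumerate}
In particular, on each compact set $\varphi^\hbar$ has an asymptotic expansion to all orders in $\hbar$, and $\varphi^\hbar=\varphi+O(\hbar)$ with all derivatives.
\end{theorem}
\begin{proof}
Take $h$ from theorem~\ref{thm:symbol} and $\varphi(x,\hbar,R)$ from lemma~\ref{lem:smooth}. For $k\ge1$ and small $\delta_k>0$, set
\[
 d_k(x,\hbar)=\varphi\big(x,\hbar,k+\chi(\hbar/\delta_k)\big)-\varphi(x,\hbar,k)
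\]
if $|\hbar|<2\delta_k$, and $d_k=0$ otherwise. This is smooth, provided that $2\delta_k$ is less than the $\delta$ of the lemma for $R_0=k+1$. For $|x|<k$ and $0\le\sigma\le1$, the difference $\varphi(x,\hbar,k+\sigma)-\varphi(x,\hbar,k)$ vanishes to infinite order at $\hbar=0$. Derivatives of $\chi(\hbar/\delta_k)$ cost only powers of $\delta_k^{-1}$. So we can choose the $\delta_k$ such that $d_k$ has $C^k$ norm less than $2^{-k}$ on $\{|x|\le k/2\}\times\R$, and such that $2\delta_{k+1}<\delta_k$. Then
\[
 \varphi^\hbar(x):=\varphi(x,\hbar,1)+\sum_{k\ge1}d_k(x,\hbar)
\]
is smooth for $|\hbar|<\hbar_0:=2\delta_1$.

The sum telescopes. At $\hbar=0$ it gives $\lim_k\varphi(x,0,k)=\varphi(x)$. For $\hbar\ne0$ it gives $\varphi(x,\hbar,k+\chi(\hbar/\delta_k))$, where $k$ is the largest index with $|\hbar|<2\delta_k$. Now (b) follows from proposition~\ref{prop:KP}.
\end{proof}

\section{Lump solutions of the $su(m)$ pdCM hierarchy}
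\label{sec:lumps}

Let $m\ge2$. We recall proposition~4 of \cite{DMH}. Let $P,K,T$ be constant $N\times N$ matrices, with $T$ invertible and anti-Hermitian, and let $V$ be a constant $N\times m$ matrix. Let $\cX'(x)$ be an $N\times N$ matrix. Assume that each of $Z=P,K,\cX'$ satisfies $Z^\dagger=TZT^{-1}$, and that
\begin{equation}
 [P,K]=-VV^\dagger T\,,\qquad [P,\cX']=0\,,\qquad \cX'_{x_{j+1}}=\cX'_{x_j}P\,.
 \label{data}
\end{equation}
With $U=TV$, the function
\begin{equation}
 \varphi=U^\dagger\Phi V\,,\qquad \Phi=(\cX'-K)^{-1}\,,
 \label{lump}
\end{equation}
then solves (\ref{pdCM}) in $su(m)$, wherever the inverse exists.

\subsection{Regularity}

The existence of the inverse follows from an argument that is standard for Lyapunov equations, see \cite{Wimmer}.

\begin{proposition}
\label{prop:reg}
If $U^\dagger$ annihilates no eigenvector of $P$, then $\cX'-K$ is invertible for all $x$.
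\end{proposition}
\begin{proof}
$S=T(\cX'-K)$ is anti-Hermitian, and (\ref{data}) gives $P^\dagger S-SP=-UU^\dagger$. If $S\xi=0$, this implies first $|U^\dagger\xi|^2=0$ and then $SP\xi=0$. So $\ker S$ is a $P$-invariant subspace of $\ker U^\dagger$. If it were nonzero, it would contain an eigenvector of $P$.
\end{proof}

\noindent\textbf{Example.} In section~5.3 of \cite{DMH}, $P$ consists of two conjugate $d\times d$ Jordan blocks with non-real eigenvalues, and $U=(e_{d+1},-e_1)$ in terms of the standard basis. Regularity was verified there for $d\le3$ and conjectured for all $d$. The eigenvectors of $P$ are the multiples of $e_1$ and of $e_{d+1}$, so the conjecture holds. The hypothesis of the proposition is also preserved under the superposition of data in section~5.4 of \cite{DMH}, whenever the constituents have disjoint spectra. \hfill$\square$

\subsection{Simple multi-lump solutions}

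Only the following diagonal data will be needed. Choose distinct points $p_1,\ldots,p_M$ in the upper half-plane, nonzero vectors $u_j,v_j\in\C^m$ with $v_j^\dagger u_j=0$, and affine functions
\begin{equation}
 f_j=q_j\,\omega(x,p_j)+c_j\,,\qquad q_j\ne0\,.
 \label{affine}
\end{equation}
We extend the index range to $N=2M$ by
\begin{equation}
 p_{M+j}=\bar p_j\,,\qquad f_{M+j}=\bar f_j\,,\qquad u_{M+j}=-v_j\,,\qquad v_{M+j}=u_j\,.
 \label{conj}
\end{equation}
Let $P=\mathrm{diag}(p_j)$ and $\cX'=\mathrm{diag}(f_j)$, let $V$ have the rows $v_j^\dagger$, and set
\begin{equation}
 T=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
 K_{ij}=\frac{v_i^\dagger u_j}{p_j-p_i}\quad(i\ne j)\,,\qquad K_{jj}=0\,.
\end{equation}
Then $U^\dagger$ has the columns $-u_j$, and all the above conditions hold, including that of proposition~\ref{prop:reg}. We call the resulting regular rational solution a \emph{simple multi-lump}. It belongs to the class of section~5.1 of \cite{DMH} and is a superposition of $M$ single lumps. For $n=2$ it has finite energy, since each $|f_j|$ grows linearly in all spatial directions. Explicitly, $\varphi=-\sum_jY_jv_j^\dagger$, where the columns $Y_j$ of $-U^\dagger\Phi$ are the unique solution of
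\begin{equation}
 f_jY_j=u_j+\sum_{i=1}^{2M}Y_iK_{ij}\,,\qquad 1\le j\le 2M\,.
 \label{discrete}
\end{equation}

A corresponding solution of Ward's hierarchy is obtained from
\begin{equation}
 \Psi=I-U^\dagger\Phi\,(\la-P)^{-1}V=I+\sum_j\frac{Y_jv_j^\dagger}{\la-p_j}\,.
 \label{Psi}
\end{equation}
Indeed, with $Q=VU^\dagger$, (\ref{data}) gives
\[
 \Phi_{x_{j+1}}=\Phi_{x_j}(P+Q\Phi)\,,\qquad \Phi Q\Phi=[P,\Phi]\,,\qquad P+Q\Phi=\Phi^{-1}P\Phi\,.
\]
The first relation shows that $\Psi$ solves (\ref{lin}). The second shows that $\Psi(\bar\la)^\dagger=I+U^\dagger(\la-P)^{-1}\Phi V$ is the inverse of $\Psi(\la)$. The third gives $\det\Psi=\det(I-(\la-P)^{-1}Q\Phi)=1$. Hence $J=\Psi(x,0)^{-1}$ is a regular rational $SU(m)$ solution of (\ref{Jphi}) and (\ref{Ward}). We call it the \emph{Ward field} of the multi-lump.

\subsection{Density of the simple multi-lumps}

\begin{theorem}
\label{thm:dense}
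Let $\varphi$ be any $su(m)$ solution of (\ref{pdCM}), and $J$ any smooth $SU(m)$ solution of (\ref{Jphi}). Then there are simple multi-lumps that converge to $\varphi$, and whose Ward fields converge to $J$, uniformly on compact subsets of $\R^{n+1}$ and with all derivatives. In particular, these Ward fields are dense among all smooth $SU(m)$ solutions of (\ref{Ward}) on $\R^{n+1}$.
\end{theorem}
\begin{proof}
It suffices to approximate $(\varphi,J^{-1})$ in $C^k(B)$, for a given closed ball $B$ and a given $k$. On the pointwise invertible elements $g\in I+\cB$ we define
\[
 \mathcal S(g):=\big(\varphi[gg^\dagger]\,,\ \psi[gg^\dagger](0)\,g(0)\big)\,.
\]
By section~\ref{subsec:WH}, this map is smooth. Hence a small change of a map $x\mapsto g$ in $C^k(B,I+\cB)$ causes a small change of $\mathcal S(g)$ in $C^k(B)$.

\smallskip\noindent\emph{Step 1: a square root of the symbol.}
Take $\psi$ from proposition~\ref{prop:wave}. Since $\varphi$ is traceless, $\det\psi$ is annihilated by all $\pa_{j+1}-\la\pa_j$ and equals $1+O(\la^{-2})$. We divide $\psi$ by the $m$th root of $\det\psi$ that is $1$ at infinity. This preserves all its properties, and now $\det\psi=1$ and $\det h=1$ in (\ref{hdef}).

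By (\ref{lin}) and (\ref{Jphi}), $g_0=(J\psi(x,0))^{-1}$ depends only on $x_1=\omega(x,0)$. It satisfies $g_0g_0^\dagger=h(0,x_1)$, so $h(0,x_1)^{-1/2}g_0$ has values in $SU(m)$. For $x\in B$ we write the latter as a finite product $\prod_ie^{b_i(x_1)}$, by the scaling argument that led to (\ref{expprod}). We may take the $b_i$ in $C_c^\infty(\R,su(m))$. Then
\[
 g(\la,\omega):=e^{\frac12\log h}\,\prod_ie^{\chi(\la)\,b_i(\omega)}
\]
satisfies $gg^\dagger=h$ and $\mathcal S(g_{[x]})=(\varphi,J^{-1})$ on $B$. In the next two steps we change $g_{[x]}$ by arbitrarily small amounts in $C^k(B,I+\cB)$.

\smallskip\noindent\emph{Step 2: unipotent factors.}
We multiply $\log h$ by $\chi(\la/\rho)\,\chi(\omega/\rho^{n+1})$ with large $\rho$. The change is small because $h$ is a symbol. Now $g$ is a product of factors $e^b$ with $b\in C_c^\infty(\R^2,sl(m,\C))$. Writing $e^b$ as a high power of a root, we may assume that each factor is uniformly close to $I$.

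The matrices $uv^\dagger$ with $v^\dagger u=0$ span $sl(m,\C)$, as they include $e_ie_j^\dagger$ and $(e_i+e_j)(e_i-e_j)^\dagger$ for $i\ne j$. For a basis of such matrices, $(a_l)\mapsto\prod_l(I+a_lu_lv_l^\dagger)$ is a holomorphic chart of $SL(m,\C)$ near $I$. Applying this to each factor, we obtain
\begin{equation}
 g=g_1\cdots g_\Lambda\,,\qquad g_l=I+a_l\,u_lv_l^\dagger\,,\qquad v_l^\dagger u_l=0\,,
 \label{unipotent}
\end{equation}
with constant nonzero vectors $u_l,v_l$ and scalar functions $a_l\in C_c^\infty(\R^2)$.

\smallskip\noindent\emph{Step 3: rational coefficients.}
Let $a$ be one of the $a_l$. Choose $\beta\in C_c^\infty(\R)$ with $\beta(\la)a=a$. We approximate $a$ in $C^{k+1}$ by a polynomial, on a rectangle that contains all $(\la,\omega(x,\la))$ with $x\in B$ and $\la\in\mathrm{supp}\,\beta$. In terms of $w$ from (\ref{w}), $\beta$ times this polynomial is a finite sum
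\[
 (\la+\rmi)^{-2}\sum_j\beta_j(\zeta)\,w^j\,,
\]
where the $\beta_j$ are smooth on the unit circle. We approximate them in $C^1$ by Laurent polynomials in $\zeta$. Let $W$ be the maximum of $|w|$ on $B\times\D$. On the disc $|w|\le W+1$, each $w^j$ is a uniform limit of linear combinations of the functions $1/(w-c)$ with $|c|=W+2$, namely of the Riemann sums of its Cauchy integral. Since $|\rmd\zeta/\rmd\la|\le2$, it follows that $a_{[x]}$ is approximated in $C^k(B,\cB)$ by finite sums of terms
\begin{equation}
 \frac{\alpha\,\zeta^d}{(\la+\rmi)^2\,(w-c)}\,,\qquad \alpha\ne0\,,\quad d\in\mathbb Z\,,\quad |c|>W\,.
 \label{term}
\end{equation}
Because $(uv^\dagger)^2=0$, a sum of coefficients corresponds to a product of factors. So we may assume that each $a_l$ in (\ref{unipotent}) is a single term (\ref{term}). For $x\in B$ it is then holomorphic and nonzero for $0<|\zeta|<1$, continuous up to the real axis, and $O(\la^{-2})$. It remains to approximate $\mathcal S(g)$ for this $g$.

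\smallskip\noindent\emph{Step 4: an integral equation on circles.}
Fix $x\in B$, and now let $H=gg^\dagger$ and $\psi=\psi[H]$. Choose nested circles $C_l=\{|\zeta|=\rho_l\}$ in the upper half-plane, with $0<\rho_1<\cdots<\rho_\Lambda<1$, and set $C_{\Lambda+1}=\R$. Let $\bar C_l$ be their mirror images, and $g_l^\star(\la)=g_l(\bar\la)^\dagger$. We define
\[
 \Psi=\begin{cases}
 \psi\,g_1\cdots g_l&\mbox{between $C_l$ and $C_{l+1}$},\\[2pt]
 (\psi H)\,(g_1^\star)^{-1}\cdots(g_l^\star)^{-1}&\mbox{between $\bar C_l$ and $\bar C_{l+1}$},
 \end{cases}
\]
where $l=0$ stands for the interior of $C_1$ or $\bar C_1$. Both boundary values on the real axis equal $\psi g$. Hence $\Psi$ is holomorphic off the union $C$ of the $2\Lambda$ circles, and $\Psi(\infty)=I$.

We define functions on $C$ by $(a,u,v)=(a_l(p),u_l,v_l)$ on $C_l$, and $(a,u,v)=(\overline{a_l(\bar p)},-v_l,u_l)$ on $\bar C_l$. On each circle the outer and inner boundary values are then related by
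\begin{equation}
 \Psi_{\rm out}=\Psi_{\rm in}\,(I+a\,uv^\dagger)\,.
 \label{jump}
\end{equation}
The vector $y=\Psi u$ has no jump. With all circles oriented counterclockwise, Cauchy's formula gives
\begin{equation}
 \Psi(\la)=I+\frac1{2\pi\rmi}\oint_C\frac{y(p)\,v(p)^\dagger}{\la-p}\,a(p)\,\rmd p\,.
 \label{Cauchy}
\end{equation}
Multiplying by $u$, we find
\begin{equation}
 y(q)=u(q)+(\mathcal Ky)(q)\,,\qquad
 (\mathcal Ky)(q):=\frac1{2\pi\rmi}\oint_Cy(p)\,\frac{v(p)^\dagger u(q)}{q-p}\,a(p)\,\rmd p\,.
 \label{inteq}
\end{equation}
The kernel is zero when $p$ and $q$ lie on the same circle. It is therefore smooth, and $\mathcal K$ is compact on $C^1(C)$.

If $y_0=\mathcal Ky_0$, let $\Psi_0$ be the integral in (\ref{Cauchy}) formed with $y_0$. Then $\Psi_0u=y_0$ on $C$, so $\Psi_0$ has the jumps (\ref{jump}), and it vanishes at infinity. Removing the factors $g_l$ and $(g_l^\star)^{-1}$, we obtain $\psi_0\in\cH_+$ with $\psi_0H\in\cH_-$. The positivity of $H$ forces $\psi_0=0$, and thus $y_0=0$. So $1-\mathcal K$ is invertible for every $x\in B$.

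Since $g_l=I+O(\la^{-2})$, the functions $\psi$, $\psi H$ and $\Psi$ agree at infinity up to $O(\la^{-2})$. By section~\ref{subsec:WH},
\begin{equation}
 \mathcal S(g)=\Big(-\frac1{2\pi\rmi}\oint_Cy\,v^\dagger a\,\rmd p\,,\ \Psi(0)\Big)\,.
 \label{Sg}
\end{equation}

\smallskip\noindent\emph{Step 5: discretization.}
We replace the integrals by Riemann sums. On each $C_l$ we take equally spaced nodes $p_j$, with weights $\delta_j$ equal to the step from $p_j$ to the next node. On $\bar C_l$ we take the nodes $\bar p_j$ with weights $-\bar\delta_j$, as reflection reverses the orientation. The error of such a sum is bounded by a constant times the mesh times the $C^1$ norm of the integrand. As the mesh tends to zero, the discretized operators therefore converge to $\mathcal K$ in the operator norm of $C^1(C)$, together with all $x$-derivatives and uniformly on $B$. It follows that the discretized equation (\ref{inteq}) eventually has a solution $\tilde y$, and that $\tilde y\to y$ in $C^k(B,C^1(C))$. The Riemann sums for (\ref{Sg}), formed with $\tilde y$, converge to $\mathcal S(g)$ in $C^k(B)$.

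To each node $p_j$ of $C$, with weight $\delta_j$, we attach the vectors $u(p_j)$, $v(p_j)$ and
\[
 f_j:=\frac{2\pi\rmi}{a(p_j)\,\delta_j}\,,\qquad Y_j:=\tilde y(p_j)/f_j\,.
\]
By (\ref{term}), $f_j$ has the form (\ref{affine}), and the choice of weights gives (\ref{conj}). These are the data of a simple multi-lump, which is regular on all of $\R^{n+1}$. At the nodes, the discretized equation (\ref{inteq}) is exactly (\ref{discrete}). The Riemann sums for (\ref{Sg}) are thus $-\sum_jY_jv_j^\dagger$ and the value of (\ref{Psi}) at $\la=0$, that is, the multi-lump and the inverse of its Ward field.
\end{proof}

\noindent\textbf{Remark.} None of the $f_j$ in this construction vanishes on $B$. In this sense the given solution is synthesized from lumps whose centres stay outside the region of approximation, as the poles do in Runge's theorem. \hfill$\square$

\section{Conclusions}
\label{sec:concl}

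The results can be summarized as follows. For a smooth function $\varphi:\R^{n+1}\to su(m)$, the four statements below are equivalent.
\begin{enumerate}
\item $\varphi$ solves the pdCM hierarchy.
\item $\varphi$ is obtained from a symbol by the Wiener-Hopf problem (\ref{WH}).
\item $\varphi$ is the value at $\hbar=0$ of a smooth family of global $u(m)$ solutions of the ncpKP hierarchy.
\item $\varphi$ is a locally uniform limit, with all derivatives, of simple multi-lumps.
\end{enumerate}
Indeed, theorems \ref{thm:symbol} and \ref{thm:dense} lead from 1 to 2 and 4, and the proof of theorem~\ref{thm:lift} leads from 2 to 3. Each of 3 and 4 implies 1 by passage to the limit in the equations. The first three statements are equivalent also for $u(m)$. The fourth cannot be extended to $u(m)$, since the lumps are traceless.

The scaling limit of \cite{DMH} is thus onto, and the most elementary part of the solution class found there is already dense. Theorem~\ref{thm:lift} constructs a convergent family for each limit. It does not treat the KP-I initial value problem with data held fixed as $\hbar\to0$. The convergence in both theorems is local, and theorem~\ref{thm:dense} gives no bound on the number of lumps needed for a given accuracy. It would be of interest to estimate this number in terms of the smoothness of the solution.

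\end{document}
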